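\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sh}[1]{\mathcal{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\newcommand{\indc}{\ind_{\mathrm{Coh}}}

\begin{document}

\title[The analytic Brauer group is not a bimeromorphic invariant]
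{The analytic Brauer group is not a bimeromorphic invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Hotchkiss in the negative: the index of a Brauer class on a complex manifold can be larger than its coherent index. In fact, the period, the coherent index and the index satisfy no relations beyond the known divisibility conditions. We also construct a cohomological Brauer class which has no Azumaya representative, but acquires one after a submanifold of codimension three is removed or blown up. The manifolds are not compact. They are glued from products of ring domains, in such a way that vector bundles on them give rise to representations of a group of elementary matrices. The main step is to show that a nontrivial representation would factor the duality pairing of a non-free module through a free module by differential operators.
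\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The \emph{Brauer group} $\Br(X)$ of a connected complex manifold $X$ consists of the classes in $H^2(X,\OO_X^\times)$ which are represented by holomorphic Azumaya algebras, or equivalently, which carry a twisted vector bundle of positive rank. It is the whole torsion subgroup for projective manifolds \cite{dJ}, Stein manifolds \cite{BH}, complex tori \cite{EN} and compact K\"ahler surfaces (see \cite{HS} and \cite{Schroer}). On a surface it is enough to find a twisted \emph{coherent} sheaf of positive rank, because its double dual is locally free. In higher dimensions the double dual is only locally free away from codimension three, and one has to ask whether its singularities can be removed.

Hotchkiss made this precise by comparing two invariants of a class $\alpha\in\Br(X)$. The \emph{index} $\ind(\alpha)$ is the greatest common divisor of the ranks of $\alpha$-twisted vector bundles, and the \emph{coherent index} $\indc(\alpha)$ is defined in the same way with coherent sheaves. Together with the order $\per(\alpha)$ of $\alpha$ they satisfy
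\[\per(\alpha)\mid\indc(\alpha)\mid\ind(\alpha),\]
and all three have the same prime divisors by \cite{AWprime}. We show that the singularities cannot always be removed, and that nothing more can be said about these three numbers:

\begin{maintheorem}\label{main}
Let $n\geq 2$ be an integer.
\begin{enumerate}
\item There is a connected complex manifold $X$, a closed submanifold $Z\subset X$ of codimension three, and a class $\alpha\in H^2(X,\OO_X^\times)$ of order $n$ which does not lie in $\Br(X)$, but is represented by an Azumaya algebra on $X\smallsetminus Z$ and on the blow-up of $X$ along $Z$.
\item If $n\mid m\mid d$ are positive integers with the same prime divisors, then there is a connected complex manifold $X$ and a class $\alpha\in\Br(X)$ with
\[\per(\alpha)=n,\qquad \indc(\alpha)=m,\qquad \ind(\alpha)=d.\]
\end{enumerate}
\end{maintheorem}

\noindent It follows that neither the Brauer group nor the index is invariant under blowing up a submanifold, and that purity fails for $\Br(X)$. See Theorem \ref{thm:blowup}, Corollary \ref{cor:purity} and Theorem \ref{thm:index} for the full statements.

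This is in sharp contrast with algebraic geometry, where one has the following combination of results of Grothendieck, Gabber and Saltman.

\begin{theorem*}[{\cite[III, \S6]{Grothendieck}, \cite{dJ} and \cite[Prop.~6.1]{AWsix}}]
Let $X$ be a smooth connected projective complex variety and $Z\subset X$ a closed subvariety of codimension $\geq 2$. Then restriction identifies the algebraic Brauer groups of $X$ and $X\smallsetminus Z$, and the index of a class equals its index over the function field.
\end{theorem*}

\noindent Benoist and Hotchkiss have recently proved analogues of both statements for Stein manifolds (see \cite[Thms.~1.8, 1.10]{BH}). In the negative direction, Antieau and Williams showed that an unramified division algebra need not extend to an Azumaya algebra \emph{of the same degree} on a smooth affine variety \cite{AWpurity}. In their examples the class itself does extend, with the same index. Voisin showed that coherent sheaves on a general complex torus of dimension $\geq 3$ need not have locally free resolutions \cite{Voisin}. Nevertheless, Hotchkiss proved that the two indices agree on these tori, and this led him to the following question.

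\medskip
\noindent\textbf{Hotchkiss's question} (\cite[after Def.~2.4]{Hotchkiss}). Does $\indc(\alpha)=\ind(\alpha)$ hold for Brauer classes on arbitrary complex manifolds?
\medskip

To see what a counterexample must achieve, consider why the answer is positive on a projective manifold:
\begin{enumerate}
\item A single twisted vector bundle, tensored with negative powers of an ample line bundle, generates every twisted coherent sheaf.
\item By smoothness, the resolutions obtained in this way can be stopped after finitely many steps. So the rank of a coherent sheaf is an alternating sum of ranks of vector bundles.
\end{enumerate}

The case of tori shows that it is not enough for the first step to fail. We need a manifold with a singular twisted reflexive sheaf, together with control over \emph{all} twisted vector bundles. We obtain the control from Siu's extension theorem. For a countable group $\Pi$ acting on $\CC^4$, we glue products of ring domains to a manifold on which every vector bundle gives rise to a $\Pi$-equivariant sheaf on $\CC^4$ that is free near the origin (see Proposition \ref{prop:realize}). It remains to choose the group, and we take a large group of symmetries of the simplest singular reflexive sheaf. Put
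\[A=\QQ[x_1,x_2,x_3]\qquad\text{and}\qquad P=A^{3}/A\cdot(x_1,x_2,x_3),\]
and let $\Lambda\subset A$ be the additive group of polynomials of degree $\leq 1$. It acts on $\CC^4$, with coordinates $x_1,x_2,x_3,u$, through the substitutions $u\mapsto u+\ell(x)$.

\begin{maintheorem}\label{main:rigid}
Let $k\subset\CC$ be a number field, let $a\geq 1$ and $s\geq 3$, and let $\Gamma$ be the group generated by the elementary $s\times s$ matrices over the ring $\End_A(A^a\oplus P)\otimes_\QQ k[u]$. Let $\Gamma\rtimes\Lambda$ act on $\CC^4$ through $\Lambda$. If a $(\Gamma\rtimes\Lambda)$-equivariant torsion-free coherent sheaf on $\CC^4$ is free near the origin, then $\Gamma$ acts trivially on it.
\end{maintheorem}

On the other hand, $\Gamma$ acts nontrivially on the reflexive sheaf attached to $(A^a\oplus P)^s$, and its scalar matrices supply the Brauer class. The proof of Theorem \ref{main:rigid} begins with the known fact that a linear representation of an elementary group is governed by a finite-dimensional algebra (see \cite{KS} and \cite{Rapinchuk}). Equivariance under $\Lambda$ then forces the logarithms of the elementary matrices to depend on their entries through differential operators. Taking traces, we obtain a factorization of the pairing $P^\vee\times P\to A$ through a free module, and a residue computation shows that this is impossible.

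\begin{remark}
Our manifolds have dimension $19$, which we have not tried to minimize, and they are not compact. We do not settle Hotchkiss's question for compact manifolds. Note that the obstruction in Theorem \ref{main}(1) is not topological, since every torsion class in $H^3(X,\ZZ)$ comes from a topological Azumaya algebra (see \cite[Thm.~1.2]{BH}).
\end{remark}

\noindent\textbf{Structure of the paper}: Section \ref{sec:elementary} attaches an algebra and a linear form to a representation of an elementary group. Section \ref{sec:diff} contains the residue computation, and the two are combined in Section \ref{sec:equivariant} to prove Theorem \ref{main:rigid}. In Section \ref{sec:ring} we construct the manifolds. Finally, in Section \ref{sec:brauer} we deduce Theorem \ref{main}.

\medskip
\noindent\textbf{Notation and conventions.} Manifolds are Hausdorff and second countable, and sheaves on them are analytic. Vector bundles have finite rank. The rank of a coherent sheaf on a connected manifold is its generic rank. Rings are associative and unital, but need not be commutative. We write $\mu_n\subset\CC^\times$ for the group of $n$th roots of unity.

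Let $\alpha\in H^2(X,\OO_X^\times)$ be given by a \v{C}ech cocycle $(c_{ijl})$ on an open cover $(U_i)$. An \emph{$\alpha$-twisted coherent sheaf} is a collection of coherent sheaves on the $U_i$, with isomorphisms on the overlaps satisfying $\varphi_{ij}\varphi_{jl}=c_{ijl}\varphi_{il}$. The Azumaya algebras of class $\alpha$ and degree $r$ are the endomorphism algebras of $\alpha$-twisted vector bundles of rank $r$ (see \cite[Thm.~1.3.5]{Caldararu}), and $\alpha=0$ if and only if there is an $\alpha$-twisted line bundle. If $\sh{G}$ is an $\alpha$-twisted coherent sheaf of rank $r$, then $(\bigwedge^r\sh{G})^{\vee\vee}$ is an $r\alpha$-twisted line bundle. This explains why $\per(\alpha)$ divides $\indc(\alpha)$.

Suppose a group $\Pi$ acts on a manifold, and that a central subgroup $\mu_n\subset\Pi$ acts trivially. We say that a $\Pi$-equivariant sheaf has \emph{weight} $j$ if each $\zeta\in\mu_n$ acts on it as multiplication by $\zeta^j$.

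\section{Elementary matrices}\label{sec:elementary}

In this section we collect what we need about representations of elementary groups. Let $R$ be a $\QQ$-algebra and $s\geq 3$. For $i\neq j$ and $r\in R$, let $e_{ij}(r)\in\GL_s(R)$ be the elementary matrix with entry $r$ in position $(i,j)$, and let $E_s(R)$ be the group which these matrices generate. Fix a representation
\[\rho:E_s(R)\longrightarrow\GL(V)\]
on a finite-dimensional vector space over a field $L$ of characteristic zero, and put $R_L=R\otimes_\QQ L$. The first lemma is a simple case of the construction in \cite{KS} and \cite{Rapinchuk}.

\begin{lemma}\label{lem:log}
The operators $\rho(e_{ij}(r))$ are unipotent, and $r\mapsto\log\rho(e_{ij}(r))$ extends to an $L$-linear map $\xi_{ij}:R_L\to\End(V)$ whose values are nilpotent. These maps satisfy
\begin{align}
[\xi_{ij}(b),\xi_{jl}(c)]&=\xi_{il}(bc)&&\text{if $i,j,l$ are distinct},\label{eq:st1}\\
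[\xi_{ij}(b),\xi_{lm}(c)]&=0&&\text{if $j\neq l$ and $i\neq m$}.\label{eq:st2}
\end{align}
They all have the same kernel $\mathfrak{a}\subset R_L$, which is a two-sided ideal.
\end{lemma}

\begin{proof}
For each integer $t\geq 1$, a diagonal matrix in $\SL_s(\QQ)=E_s(\QQ)$ conjugates $e_{ij}(r)$ to $e_{ij}(tr)=e_{ij}(r)^t$. So every power map permutes the finite set of eigenvalues of $\rho(e_{ij}(r))$. The eigenvalues are therefore roots of unity, and taking for $t$ a common multiple of their orders shows that they equal $1$. For fixed $(i,j)$ the logarithms commute and are additive in $r$, hence $\QQ$-linear. This gives $\xi_{ij}$, and its values are linear combinations of commuting nilpotent operators.

By bilinearity it suffices to check the relations for $b,c\in R$. Relation \eqref{eq:st2} holds because the corresponding elementary matrices commute. For \eqref{eq:st1}, write $\Phi=\exp(\ad\xi_{ij}(b))$. We have
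\[e_{ij}(b)e_{jl}(c)e_{ij}(b)^{-1}=e_{il}(bc)e_{jl}(c),\]
and $e_{il}(bc)$ commutes with $e_{ij}(b)$ and $e_{jl}(c)$. Hence
\[(\Phi-1)\xi_{jl}(c)=\xi_{il}(bc)\qquad\text{and}\qquad(\Phi-1)^2\xi_{jl}(c)=0.\]
Since $\ad\xi_{ij}(b)=\log\Phi$, relation \eqref{eq:st1} follows.

Finally, suppose $\xi_{ij}(b)=0$. Then \eqref{eq:st1} gives $\xi_{il}(bc)=0$ and $\xi_{lj}(cb)=0$ for all $c$ and all $l\notin\{i,j\}$. Using this repeatedly with $c=1$ shows that the kernel does not depend on $(i,j)$. The case of general $c$ then shows that it is an ideal.
\end{proof}

The quotient $B=R_L/\mathfrak{a}$ is a finite-dimensional $L$-algebra, and it is zero if and only if $\rho$ is trivial. We regard the $\xi_{ij}$ as injective maps on $B$, and define a linear form
\[\tau:B\longrightarrow L,\qquad \tau(b)=\tr\bigl(\xi_{12}(b)\xi_{21}(1)\bigr).\]

\begin{proposition}\label{prop:trace}
The form $\tau$ has the following properties.
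\begin{enumerate}
\item For all $b,c\in B$ we have $\tr(\xi_{12}(b)\xi_{21}(c))=\tau(bc)$.
\item If $b\in B$ is nilpotent, then $\tau(b)=0$.
\item If $e\in B$ is a nonzero idempotent, then $\tau(e)$ is a positive rational number.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:st1} and the invariance of the trace,
\[\tr\bigl(\xi_{12}(bb')\xi_{21}(c')\bigr)
=\tr\bigl([\xi_{13}(b),\xi_{32}(b')]\,\xi_{21}(c')\bigr)
=\tr\bigl(\xi_{13}(b)\xi_{31}(b'c')\bigr).\]
Comparing the cases $(b',c')=(1,c)$ and $(b',c')=(c,1)$ gives (1).

For the other assertions put $h(b,c)=[\xi_{12}(b),\xi_{21}(c)]$. The Jacobi identity and Lemma \ref{lem:log} give $[h(b,c),\xi_{13}(f)]=\xi_{13}(bcf)$ and $[h(b,c),\xi_{32}(f)]=\xi_{32}(fcb)$ for all $f\in B$. Since $\xi_{12}(f)=[\xi_{13}(f),\xi_{32}(1)]$, we obtain the first of the formulas
\begin{equation}\label{eq:h}
\begin{aligned}
{[h(b,c),\xi_{12}(f)]}&=\xi_{12}(bcf+fcb),\\
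{[h(b,c),\xi_{21}(f)]}&=-\xi_{21}(cbf+fbc).
\end{aligned}
\end{equation}
The second follows by exchanging the indices $1$ and $2$.

Now let $b$ be nilpotent. For $i\geq 1$ and $j\geq 0$, assign to the operators
\[\xi_{12}(b^i),\qquad \xi_{21}(b^j),\qquad h(b^i,b^j)\]
the degrees $2i-1$, $2j+1$ and $2i+2j$, respectively. Let $\mathfrak{g}_t$ be the span of those of degree $\geq t$. By \eqref{eq:st2}, \eqref{eq:h} and the Jacobi identity we have $[\mathfrak{g}_t,\mathfrak{g}_{t'}]\subset\mathfrak{g}_{t+t'}$, and $\mathfrak{g}_t=0$ for large $t$. So $\mathfrak{g}_1$ is a nilpotent Lie algebra, and by Lie's theorem it is triangularizable over an algebraic closure of $L$. Its elements $\xi_{12}(b)$ and $\xi_{21}(1)$ are nilpotent operators, so they become strictly triangular. This proves (2).

If $e\neq 0$ is idempotent, then \eqref{eq:h} shows that $\xi_{12}(e)$, $h=h(e,e)$ and $\xi_{21}(e)$ define a representation of $\mathfrak{sl}_2$, which is nontrivial because $\xi_{12}(e)\neq 0$. The eigenvalues of $h$ are thus integers, not all zero. By (1) and the invariance of the trace, $2\tau(e)=2\tr(\xi_{12}(e)\xi_{21}(e))=\tr(h^2)$. This proves (3).
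\end{proof}

\section{Differential operators}\label{sec:diff}

The goal of this section is to isolate the obstruction coming from codimension three. Recall that $A=\QQ[x_1,x_2,x_3]$ and $P=A^3/A\cdot(x_1,x_2,x_3)$, and write $P^\vee$ for the dual module.

A $\QQ$-linear map between $A$-modules is a \emph{differential operator} if, for some $t$, all its $t$-fold iterated commutators with $x_1,x_2,x_3$ vanish. A differential operator $M\to M'$ extends uniquely to a differential operator $M_f\to M'_f$ between the localizations at any $f\in A$ (see \cite[Tag 0G36]{stacks}). Put $S=\CC[[x_1,x_2,x_3,u]]$.

\begin{proposition}\label{prop:residue}
Let $D_\nu:P\to S$ and $D'_\nu:P^\vee\to S$ be finitely many differential operators. Suppose that $\kappa\in\QQ$ satisfies
\begin{equation}\label{eq:factor}
\sum_\nu D'_\nu(\lambda)\,D_\nu(v)=\kappa\,\lambda(v)
\end{equation}
for all $\lambda\in P^\vee$ and $v\in P$. Then $\kappa=0$.
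\end{proposition}

\begin{proof}
Put $f=x_1x_2x_3$ and extend all operators to the localizations at $f$. By uniqueness, the extensions map $P_{x_ix_j}$ and $P^\vee_{x_ix_j}$ into $S_{x_ix_j}$. Moreover, \eqref{eq:factor} continues to hold. Indeed, for fixed $\lambda\in P^\vee$ both sides are differential operators $P_f\to S_f$ which agree on $P$, so they are equal. We may then fix $v\in P_f$ and repeat the argument in the variable $\lambda$.

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $A^3$, with dual basis $\epsilon_i^*$. For each cyclic permutation $(i,j,l)$ of $(1,2,3)$ put
\[v_{ij}=\frac{\epsilon_l}{x_ix_j}\in P_{x_ix_j}\qquad\text{and}\qquad
\lambda_{ij}=\frac{\epsilon_i^*}{x_i}-\frac{\epsilon_j^*}{x_j}\in P^\vee_{x_ix_j}.\]
These elements satisfy
\[v_{12}+v_{23}+v_{31}=0,\qquad \lambda_{12}+\lambda_{23}+\lambda_{31}=0,\qquad \lambda_{12}(v_{23})=\frac{1}{x_1x_2x_3}.\]

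Suppose that Laurent series $g_{ij}\in S_{x_ix_j}$ satisfy $g_{12}+g_{23}+g_{31}=0$. A monomial in which both $x_1$ and $x_2$ have negative exponent occurs neither in $g_{23}$ nor in $g_{31}$, so it does not occur in $g_{12}$. By symmetry, every monomial of every $g_{ij}$ has at most one negative exponent. This applies to the series $D_\nu(v_{ij})$, and also to the series $D'_\nu(\lambda_{ij})$. Hence every monomial of $D'_\nu(\lambda_{12})D_\nu(v_{23})$ has at most two negative exponents. Comparing the coefficients of $(x_1x_2x_3)^{-1}$ in \eqref{eq:factor} gives $\kappa=0$.
\end{proof}

\begin{remark}
The families $(v_{ij})$ and $(\lambda_{ij})$ are \v{C}ech $1$-cocycles on punctured affine $3$-space, and their cup product is the residue class. The proof expresses that differential operators act on such cocycles, and that a free module has no $H^1$ there.
\end{remark}

\section{Equivariant sheaves}\label{sec:equivariant}

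We now prove Theorem \ref{main:rigid}. Fix a number field $k\subset\CC$ and integers $a\geq 1$ and $s\geq 3$, and put
\[N=A^a\oplus P,\qquad R_0=\End_A(N),\qquad R=R_0\otimes_\QQ k[u],\qquad \Gamma=E_s(R).\]
Note that $A$, $k$ and $u$ are central in $R$, and that $\Gamma$ is countable and contains $\SL_s(k)=E_s(k)$. An element $\ell\in\Lambda$ defines an automorphism $\theta_\ell$ of $R$ which fixes $R_0\otimes k$ and sends $u$ to $u+\ell$. We form the semidirect product $\Gamma\rtimes\Lambda$, in which
\[\ell\, e_{ij}(r)\,\ell^{-1}=e_{ij}(\theta_\ell r).\]
It acts on $Y=\CC^4$ with $\Gamma$ acting trivially and with $\ell\cdot(x,u)=(x,u-\ell(x))$. The induced action on functions is $(\ell f)(x,u)=f(x,u+\ell(x))$. Let $Y_0\subset Y$ be the invariant line $x_1=x_2=x_3=0$.

The ring $R$ acts on $N\otimes_A\OO_Y$, with $k[u]$ acting through the second factor. Letting $\Lambda$ act through the second factor as well, we obtain a $(\Gamma\rtimes\Lambda)$-equivariant coherent sheaf
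\[\sh{F}=N^s\otimes_A\OO_Y.\]

\begin{lemma}\label{lem:F}
The sheaf $\sh{F}$ is reflexive of rank $s(a+2)$ and locally free on $Y\smallsetminus Y_0$. Its pullback to the blow-up of $Y$ along $Y_0$, modulo torsion, is an equivariant vector bundle.
\end{lemma}

\begin{proof}
It suffices to consider the summand $\OO_Y^3/\OO_Y\cdot(x_1,x_2,x_3)$, which is locally free of rank two outside $Y_0$. The Koszul complex identifies it with the kernel of a map $\OO_Y^3\to\OO_Y$, so it is reflexive. Locally on the blow-up, $(x_1,x_2,x_3)$ is the product of an equation for the exceptional divisor and a nowhere vanishing vector. The pullback modulo torsion is the quotient of $\OO^3$ by that vector. Equivariance holds because the torsion subsheaf is invariant.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $\sh{E}$ be a $(\Gamma\rtimes\Lambda)$-equivariant torsion-free coherent sheaf on $Y$ which is free near the origin. Then $\Gamma$ acts trivially on $\sh{E}$.
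\end{theorem}

\begin{proof}
Let $L$ be the field of meromorphic functions on $Y$ and $V$ the space of meromorphic sections of $\sh{E}$. By Cartan's Theorem A there are global sections of $\sh{E}$ which form a basis near the origin. They define an injection from a free sheaf with torsion cokernel, so they form an $L$-basis of $V$. The group $\Gamma$ acts linearly on $V$, and $\Lambda$ acts semilinearly. Let $\xi_{ij}$, $B$ and $\tau$ be attached to this representation of $\Gamma$ as in Section \ref{sec:elementary}. Since $\sh{E}$ is torsion-free, it suffices to prove that $B=0$. Suppose that $B\neq 0$.

For $r\in R$ we write $\bar r\in B$ for the image of $r\otimes 1$. A polynomial $p\in A$ therefore gives two central elements of $B$, namely $\bar p$ and the scalar $p\in L$. We first claim that
\[\delta_i=\bar x_i-x_i\]
is nilpotent for $i=1,2,3$. For $\ell\in\Lambda$, $r\in R$ and $f\in L$ we have
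\[\ell\,\xi_{12}(r\otimes f)\,\ell^{-1}=\xi_{12}(\theta_\ell r\otimes\ell f).\]
So $\theta_\ell\otimes\ell$ preserves $\mathfrak{a}$, and $\Lambda$ acts on $B$ by semilinear ring automorphisms. Let $T:B\to L$ be the trace of the left regular representation; it commutes with $\Lambda$. Given $p\in A$, put $f=T(\bar p\,\bar u)$ and $g=T(\bar p)$. Then
\[\ell g=g\qquad\text{and}\qquad \ell f=f+T(\bar p\,\bar\ell)\]
for all $\ell\in\Lambda$. Taking $\ell$ constant, we see that $f-ug$ is invariant under all rational translations in $u$. By continuity it does not depend on $u$, so it is invariant under all of $\Lambda$. Taking $\ell=x_i$ now gives $T(\bar p\,\bar x_i)=x_i\,T(\bar p)$, that is, $T(\bar p\,\delta_i)=0$. Every power of $\delta_i$ is an $L$-linear combination of elements $\bar p$, so $T(\delta_i^t)=0$ for all $t\geq 1$. As $L$ has characteristic zero, this proves the claim.

The $\delta_i$ are central, so they generate a nilpotent ideal $\mathfrak{n}\subset B$. We have $\bar p-p\in\mathfrak{n}$ for every $p\in A$. In particular, $\bar p$ is invertible if $p\neq 0$.

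Let $e\in R_0$ be the projection onto the first summand $A\subset N$. Over the fraction field of $A$, the ring $R_0$ becomes a matrix algebra, in which $e$ generates the unit ideal. So the two-sided ideal $R_0eR_0$ contains a nonzero element of $A$, and it follows that $\bar e\neq 0$. By Proposition \ref{prop:trace}(3), the number $\kappa=\tau(\bar e)$ is rational and positive.

We identify $v\in P$ with the endomorphism of $N$ which sends the generator of the first summand to $v$ and kills the other summands. Likewise, we identify $\lambda\in P^\vee$ with the endomorphism which maps $P$ to the first summand by $\lambda$ and kills $A^a$. Both identifications are $A$-linear, and the product of $\lambda$ and $v$ in $R_0$ is $\lambda(v)e$. Parts (1) and (2) of Proposition \ref{prop:trace} give
\begin{equation}\label{eq:pair}
\tr\bigl(\xi_{12}(\bar\lambda)\,\xi_{21}(\bar v)\bigr)=\tau\bigl(\overline{\lambda(v)}\,\bar e\bigr)=\kappa\,\lambda(v).
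\end{equation}

Consider the matrices of these operators in our basis of $V$. The elements of $\Gamma$ are automorphisms of $\sh{E}$, so their matrix entries are holomorphic at the origin. The same holds for $\xi_{ij}(\bar r)$ with $r\in R$, because the logarithm of a unipotent matrix is a polynomial in it with rational coefficients. Taking Taylor series, the entries of $v\mapsto\xi_{21}(\bar v)$ and $\lambda\mapsto\xi_{12}(\bar\lambda)$ become $\QQ$-linear maps $P\to S$ and $P^\vee\to S$. They are differential operators. Indeed,
\[\xi_{21}(\overline{x_iv})-x_i\,\xi_{21}(\bar v)=\xi_{21}(\delta_i\bar v),\]
so a $t$-fold commutator has the form $v\mapsto\xi_{21}(\delta_{i_1}\cdots\delta_{i_t}\bar v)$, and this vanishes once $\mathfrak{n}^t=0$. The same applies to $\xi_{12}$. Written out in matrix entries, \eqref{eq:pair} is an identity of the form \eqref{eq:factor} with $\kappa\neq 0$. This contradicts Proposition \ref{prop:residue}.
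\end{proof}

\section{Ring domains}\label{sec:ring}

The quotient of $Y$ by $\Gamma\rtimes\Lambda$ is far from being a manifold. In this section we make the action free by adding a factor, and show that sheaves on the product still give equivariant sheaves on $Y$. The method of filling in a hole to obtain an equivariant sheaf is familiar from Hopf manifolds (compare \cite[Ch.~27]{OV}). We use several holes at once in order to allow an arbitrary countable group.

Let $|w|$ denote the maximum norm on $\CC^3$. For $0\leq t'<t$ put
\[\Delta(t)=\{w\in\CC^3:|w|<t\}\qquad\text{and}\qquad G(t',t)=\{w\in\CC^3:t'<|w|<t\}.\]
We need the following case of Siu's theorem on extension from ring domains.

\begin{theorem}[{Siu, see \cite{Siu69} and \cite[Ch.~7]{Siu74}}]\label{thm:siu}
Let $D\subset\CC^p$ be a domain and $\sh{G}$ a coherent sheaf on $D\times G(t',t)$. Suppose that $\sh{G}$ equals its absolute gap-sheaf $\sh{G}^{[p+1]}$, which means that its local sections extend uniquely across analytic subsets of dimension $\leq p+1$. Then $\sh{G}$ extends to a coherent sheaf on $D\times\Delta(t)$.
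\end{theorem}

\begin{corollary}\label{cor:fill}
Restriction is an equivalence from the category of reflexive sheaves on $D\times\Delta(t)$ to the category of reflexive sheaves on $D\times G(t',t)$.
\end{corollary}

\begin{proof}
Sections of a reflexive sheaf extend uniquely across analytic subsets of codimension $\geq 2$. So Theorem \ref{thm:siu} applies, and the double dual of the extension is a reflexive extension.

For full faithfulness it suffices to show that sections of a reflexive sheaf $\sh{H}$ on $D\times\Delta(t)$ extend uniquely from $D\times G(t',t)$, and to apply this to a sheaf of homomorphisms. Let $D'$ be a relatively compact polydisc in $D$ and $t'<t''<t$. On $D'\times\Delta(t'')$ the sheaf $\sh{H}^\vee$ has a finite presentation, so $\sh{H}$ is the kernel of a map between free sheaves. There the assertion follows from Hartogs' theorem for functions. These extensions glue by uniqueness.
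\end{proof}

A \emph{box} is a subset $b=\prod_{i=1}^5(t_i',t_i)\subset\RR^5$ with $1\leq t_i'<t_i<\infty$. We associate with it the open subsets
\[G_b=\prod_{i=1}^5G(t_i',t_i)\quad\subset\quad\Delta_b=\prod_{i=1}^5\Delta(t_i)\]
of $\CC^{15}$. Applying Corollary \ref{cor:fill} to one factor at a time, we see that reflexive sheaves on $Y\times\Delta_b$ and on $Y\times G_b$ form equivalent categories. The point of the construction below is that every $\Delta_b$ contains the unit polydisc $\Delta\subset\CC^{15}$.

Let $\Pi$ be a countable group acting holomorphically on $Y$, and let $\mu_n\subset\Pi$ be a central subgroup which acts trivially. The group $\bar\Pi=\Pi/\mu_n$ is the fundamental group of a connected, locally finite simplicial complex of dimension $\leq 2$ (see \cite[Thm.~13]{Whitehead}). Such a complex embeds as a closed subpolyhedron of $\RR^5$. Taking an open regular neighborhood and applying a homeomorphism $\RR^5\cong(1,\infty)^5$, we obtain a connected open set $M\subset(1,\infty)^5$ with fundamental group $\bar\Pi$. Let $\widetilde M$ be its universal cover, and put
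\[W=\{(w_1,\ldots,w_5)\in(\CC^3)^5:(|w_1|,\ldots,|w_5|)\in M\},\qquad \widetilde W=W\times_M\widetilde M.\]
The domain $W$ is homeomorphic to the product of $M$ with five $5$-spheres, so $\widetilde W\to W$ is a connected covering with deck group $\bar\Pi$. Hence the quotient
\[X(\Pi)=(Y\times\widetilde W)/\bar\Pi\]
by the diagonal action is a connected complex manifold of dimension $19$.

Choose a good open cover of $X(\Pi)$ and local sections $\sigma_i$ of the covering $Y\times\widetilde W\to X(\Pi)$. Choose $\gamma_{ij}\in\Pi$ with $\sigma_i=\gamma_{ij}\sigma_j$ on the overlaps. The elements $\gamma_{ij}\gamma_{jl}\gamma_{il}^{-1}\in\mu_n$ form a cocycle, and define a class
\[\alpha(\Pi)\in H^2(X(\Pi),\OO^\times)\]
which is killed by $n$. If $\sh{V}$ is a $\Pi$-equivariant coherent sheaf of weight $j$ on $Y\times\widetilde W$, then the sheaves $\sigma_i^*\sh{V}$, glued by the chosen elements of $\Pi$, form a $j\alpha(\Pi)$-twisted sheaf. Conversely, a twisted sheaf defines an equivariant one by transporting it from the images of the $\sigma_i$ to their translates. This correspondence preserves rank, reflexivity and local freeness, and we use it without further comment.

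\begin{proposition}\label{prop:realize}
Let $\sh{V}$ be a $j\alpha(\Pi)$-twisted coherent sheaf of rank $r$ on $X(\Pi)$. Then there is a $\Pi$-equivariant torsion-free coherent sheaf $\sh{E}$ on $Y$ of weight $j$ and rank $r$. If $\sh{V}$ is locally free, then $\sh{E}$ can be chosen to be free near the origin.
\end{proposition}

\begin{proof}
Replacing $\sh{V}$ by its double dual, we regard it as an equivariant reflexive sheaf on $Y\times\widetilde W$. Call an open set $c\subset\widetilde M$ a \emph{cell} if it maps homeomorphically onto a box $b(c)\subset M$. The cells form a basis of the topology, and the part of $\widetilde W$ above $c$ is identified with $G_{b(c)}$. The restriction of $\sh{V}$ to $Y\times G_{b(c)}$ has a reflexive extension $\sh{V}_c$ to $Y\times\Delta_{b(c)}$. Put
\[\sh{H}_c=\sh{V}_c|_{Y\times\Delta}.\]

If $c'\subset c$, then $\sh{V}_c$ and $\sh{V}_{c'}$ agree on $Y\times G_{b(c')}$, and this identification extends uniquely to $Y\times\Delta_{b(c')}$. We obtain isomorphisms $\sh{H}_c\to\sh{H}_{c'}$, compatible with chains of inclusions. The cells containing a given point of $\widetilde M$ form a directed system, so each point of $\widetilde M$ determines a sheaf on $Y\times\Delta$. Covering a path by finitely many cells gives an isomorphism between the sheaves at its endpoints. By the usual subdivision of a square, this isomorphism depends only on the homotopy class of the path. Since $\widetilde M$ is simply connected, the limit $\sh{H}=\varprojlim_c\sh{H}_c$ over all cells maps isomorphically to each $\sh{H}_c$.

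An element $\gamma\in\Pi$ sends a cell $c$ to a cell $\gamma c$ above the same box $b$. In the two identifications with $Y\times G_b$, it acts as $\gamma\times\mathrm{id}$. The equivariant structure of $\sh{V}$ therefore extends uniquely to isomorphisms $\sh{V}_c\to(\gamma\times\mathrm{id})^*\sh{V}_{\gamma c}$. By uniqueness, these satisfy the cocycle condition, are compatible with inclusions of cells, and equal $\zeta^j$ for $\gamma=\zeta\in\mu_n$. Passing to the limit, $\sh{H}$ is a $\Pi$-equivariant sheaf of weight $j$ and rank $r$ on $Y\times\Delta$, where $\Pi$ acts \emph{trivially} on $\Delta$.

Choose a point $(y,w)\in Y\times\Delta$ at which $\sh{H}$ is locally free, and let $\sh{E}$ be the restriction of $\sh{H}$ to the invariant submanifold $Y\times\{w\}$, modulo torsion. It has weight $j$ and is free of rank $r$ near $y$.

It remains to see that we may take $y=0$ when $\sh{V}$ is locally free. Fix a cell $c$ with box $b$. The set of $w\in\Delta_b$ such that $\sh{V}_c$ is not locally free at $(0,w)$ is analytic and disjoint from $G_b$. As $\Delta_b$ is connected, this set is nowhere dense, so it does not contain $\Delta$.
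\end{proof}

\section{Brauer classes}\label{sec:brauer}

We can now prove the two parts of Theorem \ref{main}. In both, $\Pi$ acts on $Y$ through $\Lambda$. The functions $x_1,x_2,x_3$ then descend to a submersion $X(\Pi)\to\CC^3$. Its fiber over the origin is a closed submanifold $Z$ of codimension three, and we write $f:X'\to X(\Pi)$ for the blow-up along $Z$. If $Y'$ denotes the blow-up of $Y$ along $Y_0$, then $X'=(Y'\times\widetilde W)/\bar\Pi$. In particular, an equivariant sheaf of weight one on $Y$ or on $Y'$ pulls back to a twisted sheaf on $X(\Pi)$ or on $X'$, respectively.

\begin{theorem}\label{thm:blowup}
For every $n\geq 2$ there is a connected complex manifold $X$, a closed submanifold $Z\subset X$ of codimension three with blow-up $f:X'\to X$, and a class $\alpha\in H^2(X,\OO_X^\times)$ of order $n$ with the following properties:
\begin{enumerate}
\item there is an $\alpha$-twisted reflexive sheaf of positive rank on $X$ which is locally free on $X\smallsetminus Z$,
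\item $f^*\alpha$ lies in $\Br(X')$, and
\item no nonzero multiple of $\alpha$ lies in $\Br(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Section \ref{sec:equivariant} take $k=\QQ(\mu_n)$, $a=1$ and $s=2n$, and put $\Pi=\Gamma\rtimes\Lambda$. The scalar matrices $\mu_n\subset\SL_s(k)\subset\Gamma$ form a central subgroup of $\Pi$, and $\sh{F}$ has weight one. Let $X=X(\Pi)$ and $\alpha=\alpha(\Pi)$. Then (1) and (2) follow from Lemma \ref{lem:F}.

Suppose that $j\alpha\in\Br(X)$, so that there is a $j\alpha$-twisted vector bundle of positive rank. Proposition \ref{prop:realize} gives a nonzero equivariant torsion-free sheaf of weight $j$ on $Y$ which is free near the origin. By Theorem \ref{thm:rigid}, the subgroup $\mu_n\subset\Gamma$ acts trivially on it. Hence $n$ divides $j$. This proves (3), and also shows that $\alpha$ has order exactly $n$.
\end{proof}

\begin{corollary}\label{cor:purity}
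In the situation of Theorem \ref{thm:blowup}, the cokernels of both maps $\Br(X)\to\Br(X')$ and $\Br(X)\to\Br(X\smallsetminus Z)$ contain an element of order $n$.
\end{corollary}

\begin{proof}
Since $Z$ is a submanifold of codimension three, we have $H^i_Z(X,\OO_X)=0$ for $i<3$ and $H^i_Z(X,\ZZ)=0$ for $i<6$. The exponential sequence gives $H^2_Z(X,\OO_X^\times)=0$. So $H^2(X,\OO^\times)$ injects into $H^2(X\smallsetminus Z,\OO^\times)$, and hence also into $H^2(X',\OO^\times)$. The images of $\alpha$ lie in the two Brauer groups. If the image of $j\alpha$ comes from $\Br(X)$, then $j\alpha\in\Br(X)$ by injectivity, and so $n$ divides $j$.
\end{proof}

Hotchkiss's question concerns classes which already lie in $\Br(X)$. To obtain these we add a finite Heisenberg group, which supplies a projectively flat twisted vector bundle of any prescribed admissible rank.

\begin{theorem}\label{thm:index}
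Let $n\mid m\mid d$ be integers $\geq 2$ with the same prime divisors. Then there is a connected complex manifold $X$ and a class $\alpha\in\Br(X)$ with
\[\per(\alpha)=n,\qquad\indc(\alpha)=m,\qquad\ind(\alpha)=d.\]
Moreover, $\ind(f^*\alpha)=m$ for the blow-up $f:X'\to X$ along a submanifold of codimension three.
\end{theorem}

\begin{proof}
Choose an odd prime $q$ which does not divide $n$. In Section \ref{sec:equivariant} take $k=\QQ(\mu_m)$, $a=q-2$ and $s=mq$, so that $\sh{F}$ has rank $mq^2$. The scalar matrices $\mu_m$ lie in the perfect group $\SL_s(k)\subset\Gamma$. Let $H\subset\GL_d(\CC)$ be the finite group generated by the cyclic shift of the coordinates and by $\operatorname{diag}(1,\omega,\ldots,\omega^{d-1})$, where $\omega$ is a primitive $d$th root of unity. Its commutator subgroup is the group of scalars $\mu_d$. Put
\[\Pi=(\Gamma\rtimes\Lambda)\times H,\]
with $H$ acting trivially on $Y$, and embed $\mu_n$ diagonally in the central subgroup $\mu_m\times\mu_d$. Let $X=X(\Pi)$ and $\alpha=\alpha(\Pi)$.

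We have two equivariant sheaves of weight one on $Y$. The first is $\sh{F}$, with $H$ acting trivially. The second is $\OO_Y\otimes\CC^d$, with $\Gamma$ acting trivially. The latter is locally free, so $\alpha\in\Br(X)$. We conclude that
\[\per(\alpha)\mid n,\qquad\indc(\alpha)\mid\gcd(mq^2,d)=m,\qquad\ind(\alpha)\mid d.\]

For the opposite divisibilities, let $\sh{V}$ be a $t\alpha$-twisted coherent sheaf of rank $r$ on $X$. Let $\sh{E}$ be the sheaf given by Proposition \ref{prop:realize}, and $V$ its space of meromorphic sections. This is an $r$-dimensional linear representation of $\Gamma\times H$ over the field $L$ of meromorphic functions on $Y$. It decomposes into subrepresentations $V_{i,j}$, for $i\in\ZZ/m$ and $j\in\ZZ/d$, on which $(\zeta,\zeta')\in\mu_m\times\mu_d$ acts by $\zeta^i(\zeta')^j$. The sheaf $\sh{E}$ has weight $t$, and $\mu_m\times\mu_d$ lies in the commutator subgroup of $\Gamma\times H$, so it acts with determinant one on each $V_{i,j}$. Therefore, whenever $r_{i,j}=\dim V_{i,j}$ is nonzero,
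\begin{equation}\label{eq:weights}
i+j\equiv t \pmod n,\qquad m\mid i\,r_{i,j},\qquad d\mid j\,r_{i,j}.
\end{equation}
We draw three conclusions.
\begin{enumerate}
\item If $t\alpha=0$, we may take $r=1$. Then \eqref{eq:weights} forces $i=0$ and $j=0$, so $n$ divides $t$. Thus $\per(\alpha)=n$.
\item Let $t=1$, and let $p$ be a prime divisor of $m$. Then $p$ divides $n$, so one of $i$ and $j$ is prime to $p$. In either case, \eqref{eq:weights} shows that the $p$-part of $m$ divides $r_{i,j}$. Hence $m$ divides $r$, and $\indc(\alpha)=m$.
\item Let $t=1$ and let $\sh{V}$ be locally free. Then we may take $\sh{E}$ to be free near the origin, and $\Gamma$ acts trivially by Theorem \ref{thm:rigid}. So $i=0$ and $j\equiv 1\pmod n$. In particular $j$ is prime to $d$, and \eqref{eq:weights} gives $d\mid r_{i,j}$. Hence $d$ divides $r$, and $\ind(\alpha)=d$.
\end{enumerate}

Finally, by Lemma \ref{lem:F} there are $f^*\alpha$-twisted vector bundles of ranks $mq^2$ and $d$ on $X'$, so $\ind(f^*\alpha)$ divides $m$. Conversely, $f$ is proper and bimeromorphic, so the direct image of an $f^*\alpha$-twisted vector bundle is an $\alpha$-twisted coherent sheaf of the same rank. Thus $m=\indc(\alpha)$ divides $\ind(f^*\alpha)$.
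\end{proof}

\end{document}
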